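# Coarse Alexander duality: a local criterion, arbitrary coefficients, and the converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Okun proved that coarse PD($n$) spaces satisfy coarse Alexander duality with finitely generated coefficients. We prove an Alexander–Lefschetz duality theorem with arbitrary coefficients and supports under a strictly weaker hypothesis, which is also necessary. The hypothesis involves only integral homology near sparse sequences of points. We deduce that coarse PD($n$) spaces satisfy Alexander duality naturally for all coefficients, and that no other metric spaces do. We also show that a coarsely homogeneous metric space is a coarse PD($n$) space as soon as it has the coarse homology of $\mathbb R^n$ in degrees at most $n$.

## 1. Introduction

### 1.1. Previous results

Kapovich and Kleiner [KK] introduced coarse Poincaré duality spaces and proved coarse Alexander duality for them. Hruska, Stark and Tran [HST] extended it to pairs. Banerjee and Okun [BO] removed the bounded geometry assumption and defined the coarse (co)homology of a complement. Their main theorem [BO, Theorem 6.2] says that if $X$ is a coarse PD($n$) space, $A\subset X$, and $G$ is a finitely generated abelian group, then

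$$HX^k(X-A;G)\cong HX_{n-k}(A;G),\tag{1}$$

$$HX_k(X-A;G)\cong HX^{n-k}(A;G).\tag{2}$$

Later work such as [BS] uses the theorem under the same hypotheses.

Banerjee and Okun also characterize coarse PD($n$) spaces by the existence of a fundamental class together with a diagonal class on $X\times X$ [BO, Theorem 8.2]. Margolis [Ma], using a related definition, proves recognition theorems under homogeneity assumptions. Suppose that coarse cohomology over $R$ vanishes below degree $n$ and is $R$ in degree $n$. He obtains coarse Poincaré duality over $R$ in the following cases, with variants in [Ma, §12]:

- $X$ is a countable group and $R$ is a field (his Theorem A);
- $X$ is proper, coarsely homogeneous and coarsely uniformly $(n-1)$-acyclic over a PID $R$ (his Theorem B).

### 1.2. Notation

Throughout, $X$ is any nonempty metric space, $n\ge1$, $A$ is a nonempty subset, and $G$ is any abelian group. (In [BO] the empty subset is treated as a point.) Omitted coefficients are $\mathbb Z$. Balls $B(x,r)$ and neighbourhoods $N_r(S)$ are closed. A space is *locally finite* if its bounded subsets are finite.

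A *$k$-simplex* is a tuple $\sigma=(\sigma_0,\dots,\sigma_k)$ of points. It has *scale $s$* if its diameter is at most $s$. It *meets* $S$ if it has a vertex in $S$, and otherwise it *misses* $S$. A chain has scale $s$, or misses $S$, if all its simplices do.

A *cochain* is any $G$-valued function on $k$-simplices. A *coarse chain* is a possibly infinite chain of some scale in which only finitely many simplices meet each bounded set. Let $V(z)$ be the vertex set of a chain $z$. Let $V_s(\phi)$ be the set of vertices of the scale $s$ simplices on which a cochain $\phi$ is nonzero.

A *family* is a nonempty collection $\Phi$ of subsets of $X$ closed under subsets, finite unions and the operations $N_r$. We use the following families:

- $\mathcal P$, all subsets, and $\mathcal B$, the bounded subsets;
- $\langle S\rangle$, the sets contained in some $N_r(S)$;
- $S^\perp$, the sets having bounded intersection with every $N_r(S)$.

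The coarse chains with $V(z)\in\Phi$ form a complex $C_*^\Phi(G)$. The cochains with $V_s(\phi)\in\Phi$ for all $s$ form a complex $C^*_\Phi(G)$. We say that these (co)chains are *supported in* $\Phi$. For $\Phi\subset\Psi$ we write $C_*^{\Psi/\Phi}$ and $C^*_{\Psi/\Phi}$ for the quotient complexes. By [BO, Lemmas 3.2 and 3.3],

$$HX^*(X-A)=H(C^*_{\langle A\rangle}),\qquad HX_*(A)=H(C_*^{\langle A\rangle}),$$

$$HX^*(A)=H(C^*_{A^\perp}),\qquad HX_*(X-A)=H(C_*^{A^\perp}),$$

with any coefficients. Put $HX_*(X,X-A)=H(C_*^{\mathcal P/A^\perp})$.

The space $X$ is a *coarse PD($n$) space* if there is a chain homotopy equivalence $C^*_{\mathcal P}\simeq C_{n-*}^{\mathcal P}$ whose two maps and two homotopies preserve every family. This restates the definition in [BO]: their support conditions say that these maps preserve the family generated by $V(z)$, or by the sets $V_s(\phi)$.

An integral coarse $n$-chain $c=\sum c_\sigma\sigma$ defines a signed cap product on $k$-cochains:

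$$p\phi=p_c\phi=(-1)^{k(k+1)/2}\sum_\sigma c_\sigma\,\phi(\sigma_0,\dots,\sigma_k)\,(\sigma_k,\dots,\sigma_n).$$

It is zero for $k>n$ and preserves every family. The usual boundary formula gives

$$p(1)=c,\qquad \partial p-p\delta=\pm p_{\partial c}.\tag{3}$$

An infinite set $A=\{a_1,a_2,\dots\}$ is *sparse* if $d(a_i,A\setminus\{a_i\})\to\infty$. The balls $B_i$ about $a_i$ of radius $\frac13d(a_i,A\setminus\{a_i\})$ are then disjoint. For $\lambda\in G^A$, let $f_\lambda$ be the $0$-cochain equal to $\lambda_i$ on $B_i$ and to $0$ elsewhere. Let $G_A$ be $G^A$ modulo finitely supported sequences.

**Definition.** Let $Z\subset X$ be nonempty, and let $c$ be an integral coarse $n$-chain with $\partial c$ supported in $\langle Z\rangle$. We say that $c$ *orients $X$ away from $Z$* if, for every sparse $A$ with $d(a_i,Z)\to\infty$:

- $HX_k(X,X-A)=0$ for $k<n$;
- the map $\kappa_A:\mathbb Z_A\to HX_n(X,X-A)$, $\lambda\mapsto[pf_\lambda]$, is bijective.

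Sparse sets play the role of points here, so this is a coarse version of an oriented homology manifold. Nothing is assumed in degrees above $n$.

### 1.3. Results

**Theorem A (Alexander–Lefschetz duality).** *Let $Z\subset X$ be nonempty, and let $c$ be an integral coarse $n$-chain with $\partial c$ supported in $\langle Z\rangle$. Then $c$ orients $X$ away from $Z$ if and only if*

$$p:C^*_{\Psi/\Phi}(G)\longrightarrow C_{n-*}^{\Psi/\Phi}(G)$$

*is a chain homotopy equivalence for every abelian group $G$ and all families $\langle Z\rangle\subset\Phi\subset\Psi$.*

For instance, if $A\in Z^\perp$ and $k\ge1$, we obtain $HX_{n-k}(X,X-A;G)\cong HX^{k+1}(A;G)$.

**Theorem B (Alexander duality and its converse).** *For any metric space $X$ the following are equivalent.*

- **(a)** *$X$ is a coarse PD($n$) space.*
- **(b)** *For some integral coarse $n$-cycle $c$, the map $p:C^*_\Phi(G)\to C^\Phi_{n-*}(G)$ is a chain homotopy equivalence for every family $\Phi$ and every abelian group $G$.*
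- **(c)** *There are isomorphisms (1) for all $k$, $A$ and $G$, natural under inclusions of subsets and homomorphisms of coefficients.*
- **(d)** *There are isomorphisms (2) for all $k$, $A$ and $G$, natural in the same sense.*
- **(e)** *$HX_k(X)=0$ for $k<n$, and $HX_n(X)\cong\mathbb Z$ is generated by a cycle that orients $X$ away from a point.*

Call $X$ *coarsely homogeneous* if there is a nondecreasing function $\beta$ with the following property. For all $x,y\in X$ there are maps $f,g:X\to X$ that send pairs at distance $r$ to pairs at distance at most $\beta(r)$, such that $fg$ and $gf$ are $\beta(0)$-close to the identity and $d(fx,y)\le\beta(0)$.

**Theorem C.** *A coarsely homogeneous metric space is a coarse PD($n$) space if and only if $HX_k(X)=0$ for $k<n$ and $HX_n(X)\cong\mathbb Z$.*

These results improve the theorem of Banerjee and Okun in three ways.

1. *More spaces.* The hypothesis of Theorem A sees only balls $B(a_i,\rho_i)$ with $\rho_i\to\infty$ arbitrarily slowly. So it passes from $\mathbb R^n$ to a half-space, with $Z$ its boundary. It also passes to the cone $\mathbb R^4/\{\pm1\}$, with $Z$ its apex. Neither is a coarse PD space: the first has zero coarse homology, and the second has $HX_2=\mathbb Z/2$.

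2. *All coefficients.* The passage to coefficients in [BO] tensors the integral complexes with $G$, and this needs finite generation. For sparse $A$, even $HX_0(A)\otimes\mathbb Q\to HX_0(A;\mathbb Q)$ is not onto, by Lemma 2.1.

3. *The converse.* Either duality alone, if natural, forces $X$ to be a coarse PD($n$) space. No properness, acyclicity or homogeneity is assumed.

Theorem C is an integral, homological counterpart of Margolis's theorems that needs neither properness nor acyclicity. It shows that naturality can be omitted from (c) and (d) for coarsely homogeneous spaces. We do not know whether it can be omitted in general.

The inductive construction of controlled chain maps below follows [KK]. Proposition 4.2 is analogous to [BO, Theorem 8.2], but uses a coning argument in place of products. The use of homogeneity and of the cardinality of derived limits is in the spirit of [Ma]. Specker's theorem also appears, for another purpose, in [BO, §9].

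## 2. Preliminaries

Besides the universal coefficient theorem for free complexes, we use four standard results.

- **Milnor's sequence** [We, §3.5]. For a tower of cochain complexes $K_s$ with surjective maps, there is an exact sequence $0\to\lim^1H^{k-1}(K_s)\to H^k(\lim K_s)\to\lim H^k(K_s)\to0$. A *pro-zero* tower, in which every term receives the zero map from a later term, has $\lim=\lim^1=0$.
- **Gray's theorem** [Gr; Mc, §4]. A tower of countable abelian groups $M_s$ with countable $\lim^1$ is Mittag-Leffler. Consequently $\lim^1M_s=0$, and for each $s$ some later term has the same image in $M_s$ as the limit does.
- **Specker's theorem** [Sp]. Every homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Z$ is a finite linear combination of coordinates.
- **The open mapping theorem.** A continuous homomorphism of Polish groups with nonmeagre image is open. This follows from Pettis's theorem [Ke, 9.9], since images of identity neighbourhoods are analytic and nonmeagre.

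**Lemma 2.1.** *Let $A$ be sparse.*

1. *The cohomology of $C^*_{\mathcal P/A^\perp}(G)$ is $G_A$, concentrated in degree $0$ and represented by the $f_\lambda$. Hence $HX^j(A;G)=0$ for $j\ne1$, and $HX^1(A;G)$ is $G^A$ modulo eventually constant sequences.*
2. *The homology of $C_*^{\langle A\rangle/\mathcal B}(G)$ is $G_A$, concentrated in degree $0$ and represented by the chains $\sum\lambda_ia_i$. Hence $HX_j(A;G)=0$ for $j\neq0$, and $HX_0(A;G)$ is $G^A$ modulo finitely supported sequences of sum zero.*

*Proof.* The complexes $C^*_{\mathcal P}$ and $C_*^{\mathcal B}$ have the ordinary (co)homology of a point. By this and [BO, Lemma 3.3], we may assume $X=A$. In each dimension and scale, all but finitely many simplices of $A$ are constant tuples. So the two quotients are the ordinary (co)chain complexes of a point with coefficients in $G_A$. The long exact sequences give the rest. ∎

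**Lemma 2.2.** *Suppose every row and column of a matrix $(w_{ij})$ has finite support. Any infinite set of nonzero positions contains a sequence $(i_l,j_l)$ with $w_{i_lj_{l'}}=0$ for $l\ne l'$. If rows and columns have the same index set and the given positions are off the diagonal, we can also arrange $i_l\ne j_{l'}$ for all $l,l'$.*

*Proof.* Choose the positions successively. Each choice excludes only finitely many nonzero positions. ∎

**Passing to a coarsely dense subspace.** Let $i:Y\subset X$ be coarsely dense, and choose a retraction $X\to Y$ close to the identity. The prism homotopy shows that $i_*$ and $i^*$ are chain homotopy equivalences compatible with all families. If $V(c)\subset Y$, then $p_X=i_*p_Yi^*$. Thus (c) passes from $X$ to $Y$, and so does (e) when $V(c)\subset Y$. Conditions (a) and (b) pass from $Y$ to $X$.

## 3. From sparse sets to uniform estimates

In Sections 3 and 4, $c$ is an integral coarse $n$-chain of scale $s_0$, with $\partial c$ supported in $\langle Z\rangle$. Scales $s,t$ are integers at least $s_0$.

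A statement holds *for remote $x$* if it holds for all $x$ outside some $N_R(Z)$, where $R$ may depend on the constants already chosen. **We allow $Z=\emptyset$**, except in Lemma 3.1. In that case "remote" means "all", and a (co)chain supported in $\langle Z\rangle$ is zero.

Let $C^s_*(x,r)$ be the complex of finite integral chains of scale $s$, modulo those missing $B(x,r)$. It is free. Write $H^s_*(x,r)$ for its homology and $C_s^*(x,r)$ for its dual complex. For remote $x$, the chain $c$ defines a class $[c]\in H_n^s(x,r)$.

Call a cocycle $\phi$ *null* if its degree is less than $n$, or if its degree is $n$ and $\langle\phi,c\rangle=0$. Consider four conditions.

- **(U1)** $\forall s\ \exists t\ge s\ \forall r\ \exists\rho\ge r$: for remote $x$, the image of $H_k^s(x,\rho)\to H_k^t(x,r)$ is $0$ for $k<n$ and is generated by $[c]$ for $k=n$.
- **(U2)** $\forall t\ \exists r$: for remote $x$, the class $[c]\in H_n^t(x,r)$ has infinite order.
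- **(C1)** $\forall s\ \exists t\ge s\ \forall r\ \exists\rho\ge r$: for remote $x$, every null cocycle of $C_t^*(x,r)$ becomes a coboundary in $C_s^*(x,\rho)$.
- **(C2)** $\forall s\ \exists r$: for remote $x$, some cocycle $u\in C_s^n(x,r)$ has $\langle u,c\rangle=1$.

The constants $t$ and $\rho$ in (U1) and (C1) can always be increased. So those conditions can be checked one degree at a time.

**Lemma 3.1.** *If $c$ orients $X$ away from $Z\neq\emptyset$, then (U1) and (U2) hold.*

*Proof.* Suppose (U1) fails for $s$ and $k$. Then for each $t\ge s$ there is $r_t$ such that, for every $\rho\ge r_t$, there are counterexamples arbitrarily far from $Z$. Let $(t_i)$ take every integer value $\ge s$ infinitely often, and put $\rho_i=r_{t_i}+i$.

Choose counterexamples $a_i$ for $(t_i,r_{t_i},\rho_i)$, with $d(a_i,Z)$ growing so fast that $A=\{a_i\}$ is sparse and $B(a_i,\rho_i+s)\subset B_i$. Represent an offending class by a finite chain $z_i$ of scale $s$ in $B_i$, with $\partial z_i$ missing $B(a_i,\rho_i)$.

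The boundary of $z=\sum z_i$ misses all the balls $B(a_i,\rho_i)$, so it is supported in $A^\perp$. By hypothesis,

$$z=pf_\lambda+\partial w+y,$$

where $y$ is supported in $A^\perp$ and the first term is absent if $k<n$. The chains $w$ and $y$ have some scale $t\ge s$. For large $i$ with $t_i=t$, the chain $y$ misses $B(a_i,r_t)$. So in $H_k^t(a_i,r_t)$ we have $[z_i]=0$ if $k<n$, and $[z_i]=\lambda_i[c]$ if $k=n$. This contradicts the choice of $z_i$.

Suppose (U2) fails for $t$. In the same way we find a sparse $A$ receding from $Z$, integers $\lambda_i\ne0$, and finite chains $w_i$ of scale $t$ in $B(a_i,i+t)\subset B_i$, such that $\lambda_ic-\partial w_i$ misses $B(a_i,i)$. Then $pf_\lambda-\partial\sum w_i$ is supported in $A^\perp$. This contradicts the injectivity of $\kappa_A$. ∎

**Lemma 3.2.** *(U1) and (U2) imply (C1) and (C2).*

*Proof.* Given $s$, take $t$ from (U1), then $r$ from (U2), then $\rho$ from (U1). For remote $x$ we get a homomorphism $H_n^s(x,\rho)\to\mathbb Z\cdot[c]\cong\mathbb Z$ sending $[c]$ to $1$. By the universal coefficient theorem it is represented by a cocycle. This is (C2).

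For (C1), apply (U1) twice to obtain maps

$$H^s_*(x,\rho)\to H_*^{s'}(x,\rho')\to H_*^t(x,r),$$

each as in (U1), with $t$ depending only on $s$. A null cocycle $\phi\in C_t^k(x,r)$ evaluates to zero on $H_k^{s'}(x,\rho')$. Its class in the cohomology of $C^*_{s'}(x,\rho')$ therefore lies in $\operatorname{Ext}(H_{k-1}^{s'}(x,\rho'),\mathbb Z)$. The first map is zero in degree $k-1$, so $\phi$ becomes a coboundary in $C_s^*(x,\rho)$. ∎

We next treat all scales at once. Let $(x_j)_{j\in J}$ be any indexed collection of points, with repetitions allowed. A system of integral $k$-cochains $(\phi_j)$ on $X$ is *localized* if for every $s$ there is $r$ such that each $\phi_j$, restricted to scale $s$, lies in $C_s^k(x_j,r)$. A localized system is *negligible* if, for every $s$, this restriction is zero for remote $x_j$.

Let $E^*$ be the complex of localized systems modulo negligible ones. Let $\Lambda$ be $\mathbb Z^J$ modulo the elements that vanish for remote $x_j$. The formula $\pi(\phi)=(\langle\phi_j,c\rangle)_j$ defines a map $\pi:H^n(E^*)\to\Lambda$.

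**Lemma 3.3.** *Under (C1) and (C2), $H^k(E^*)=0$ for $k<n$, and $\pi$ is bijective.*

*Proof.* Put $K_s=\bigcup_r\prod_jC_s^*(x_j,r)$. Let $I_s\subset K_s$ consist of the systems that vanish for remote $x_j$. Extension by zero shows that both towers have surjective maps. Hence $E^*=\lim K_s/I_s$.

By (C1), the towers $H^k(K_s/I_s)$ for $k<n$ are pro-zero. So is the tower of kernels of $\pi:H^n(K_s/I_s)\to\Lambda$. By (C2), these maps $\pi$ are onto. Now apply Milnor's sequence. ∎

## 4. Inverting the cap product

A homogeneous linear operator $T$ on finite integral chains is *controlled* if, for each dimension and scale, there is $r$ with $V(T\sigma)\subset B(\sigma_0,r)$. Such an operator extends to coarse chains, and its transpose acts on cochains. Both actions exist for every $G$ and preserve every family.

For controlled operators, write $T\equiv T'$ if, for each dimension and scale, $T\sigma=T'\sigma$ whenever $\sigma_0$ is remote. The extensions of $T$ and $T'$, and also their transposes, then agree modulo (co)chains supported in $\langle Z\rangle$.

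Let $\varepsilon$ be the augmentation on finite $0$-chains, and put $x*\sigma=(x,\sigma_0,\dots,\sigma_k)$.

**Lemma 4.1.** *Let $T$ be controlled of degree zero, with $\partial T\equiv T\partial$ and $\varepsilon Tx=0$ for remote $x$. Then $T\equiv\partial h+h\partial$ for some controlled $h$.*

*Proof.* Define $h\sigma=\sigma_0*(T\sigma-h\partial\sigma)$ by induction on dimension. This is controlled. Fix a dimension and a scale. For remote $\sigma$, the inductive hypothesis applies to all faces of $\sigma$. It shows that $T\sigma-h\partial\sigma$ is a cycle, of augmentation zero if $\sigma$ is a vertex. This cycle is the boundary of its cone $h\sigma$. ∎

**Proposition 4.2.** *Assume (C1) and (C2). For every $G$ there is a map $q$ from coarse chains to cochains which, modulo (co)chains supported in $\langle Z\rangle$, is a chain homotopy inverse of $p$. The map $q$ and both homotopies preserve every family.*

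*Proof.* **Step 1: construction of $q$.** To each $k$-simplex $\sigma$ we assign an integral $(n-k)$-cochain $q\sigma$, which is zero if $k>n$. We require $\varepsilon pqx=1$ for remote $x$. We also require that, as $\sigma$ runs over the simplices of any fixed dimension and scale, with centres $\sigma_0$,

- the system $(q\sigma)$ is localized;
- the system $(\delta q\sigma-q\partial\sigma)$ is negligible.

For $k=0$ this is possible by the surjectivity of $\pi$ in Lemma 3.3, because $\varepsilon p\phi=(-1)^{n(n+1)/2}\langle\phi,c\rangle$.

Let $k\ge1$. For each integer $d\geq0$, consider the $k$-simplices with diameter in $(d-1,d]$. By induction, $(q\partial\sigma)$ is a cocycle of the corresponding complex $E^*$, of degree $n-k+1$. When $k=1$ it is killed by $\pi$. By Lemma 3.3 it is a coboundary, and we let $(q\sigma)$ be a primitive. For $k=n+1$ this means that $(q\partial\sigma)$ is negligible, as required. Each scale involves only finitely many $d$, so the induction is complete.

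For a coarse chain $z$ with coefficients in $G$, put

$$(qz)(\tau)=\sum_\sigma (q\sigma)(\tau)\,z_\sigma.$$

Fix the degree and the scales of $z$ and $\tau$. Only those $\sigma$ within a fixed distance of $\tau$ contribute. So the sum is finite, and $q$ preserves every family. Similarly,

$$((\delta q-q\partial)z)(\tau)=0\quad\text{for remote }\tau,\text{ uniformly in }z.\tag{4}$$

Thus $q$ is a chain map modulo cochains supported in $\langle Z\rangle$.

**Step 2: the composite $pq$.** This is a controlled operator. By (3) and Step 1, $\partial pq\equiv pq\partial$. Lemma 4.1, applied to $pq-1$, gives the first homotopy.

**Step 3: the composite $qp$.** On $k$-cochains we have $(qp\phi)(\tau)=\phi(T\tau)$, where

$$T\tau=(-1)^{k(k+1)/2}\sum_\sigma c_\sigma\,\big(q(\sigma_k,\dots,\sigma_n)\big)(\tau)\;(\sigma_0,\dots,\sigma_k),$$

and $T=0$ for $k>n$. The operator $T$ is controlled by localization. For every integral cochain $\phi$,

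$$\phi\big((T\partial-\partial T)\tau\big)=\big((\delta q-q\partial)p\phi\big)(\tau)+\big(q(\partial p-p\delta)\phi\big)(\tau).$$

The chains $p\phi$ and $(\partial p-p\delta)\phi$ have scale $s_0$, and the second has its vertices in $V(\partial c)$. By (4) and localization, both terms vanish for remote $\tau$ of a given scale, uniformly in $\phi$. Hence $\partial T\equiv T\partial$.

Put $m(x)=\varepsilon Tx$. Applying the last relation to edges shows that, for each $s$, the function $m$ is constant on $B(x,s)$ for remote $x$. So the operator $M\sigma=m(\sigma_0)\sigma$ satisfies $\partial M\equiv M\partial$. Lemma 4.1 gives

$$T-M\equiv\partial h+h\partial.\tag{5}$$

**Step 4: $m(x)=1$ for remote $x$.** By (5), $Tc=Mc+\partial hc+y$, where $y$ is a coarse chain supported in $\langle Z\rangle$. Put $u=qx$. For remote $x$ we have $\langle u,y\rangle=0$ and $\langle\delta u,hc\rangle=0$. Therefore

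$$\langle qpu,c\rangle=\langle u,Tc\rangle=\langle u,Mc\rangle=m(x)\langle u,c\rangle.$$

Equivalently, $\varepsilon pq(pu)=m(x)\,\varepsilon pu=m(x)$.

On the other hand, $pu$ is a $0$-chain of augmentation $1$ within a fixed distance of $x$. Since $pq$ preserves the augmentation of remote vertices, $\varepsilon pq(pu)=1$. Thus $M\equiv1$, and the transpose of (5) is the second homotopy. ∎

**Proof of Theorem A.** If $c$ orients $X$ away from $Z$, apply Lemmas 3.1 and 3.2 and Proposition 4.2. Conversely, take $\Psi=\mathcal P$ and $\Phi=A^\perp$ for a sparse $A$ with $d(a_i,Z)\to\infty$, and apply Lemma 2.1(1). ∎

The case $Z=\emptyset$ of Proposition 4.2 gives the following.

**Corollary 4.3.** *If a cycle $c$ satisfies (C1) and (C2) with $Z=\emptyset$, then conditions (a) and (b) of Theorem B hold.*

## 5. Proof of Theorem B

Condition (b) implies (c) and (d): take $\Phi=\langle A\rangle$ and $\Phi=A^\perp$. We prove (e)⇒(a),(b), then (a)⇒(e), (d)⇒(e), and (c)⇒(a),(b).

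**Lemma 5.1.** *Let $X$ be locally finite. Suppose $HX^k(X)=0$ for $k\ne n$, and $HX^n(X)\cong\mathbb Z$ is generated by $[u]$.*

1. *There is a coarse cycle $c$ with $\langle u,c\rangle=1$.*
2. *If such a cycle satisfies (C1) and (C2) with $Z$ a point, then it satisfies them with $Z=\emptyset$.*

*Proof.* Let $D_s$ be the complex of finitely supported cochains on scale $s$ simplices. Its terms are countable free groups, and $C^*_{\mathcal B}=\lim D_s$. By Milnor's sequence and Gray's theorem, $HX^k(X)=\lim H^k(D_s)$. Moreover, for each $s$ there is $t$ such that the image of $H^k(D_t)\to H^k(D_s)$ is zero for $k<n$ and is generated by $[u]$ for $k=n$.

The class $[u]$ has infinite order in $H^n(D_s)$ for large $s$. Otherwise $\mathbb Z$ would be an inverse limit of finite groups, and such a limit is finite or uncountable. We therefore get a homomorphism $H^n(D_t)\to\mathbb Z$ sending $[u]$ to $1$. It is represented by a cycle of $\operatorname{Hom}(D_t,\mathbb Z)$, that is, by a coarse cycle of scale $t$. This proves (1).

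For (2), note that each choice of constants leaves only finitely many exceptional points $x$. For these, $u$ witnesses (C2) once $r$ is increased. For (C1), first increase $t$ so that the first paragraph applies. Every null cocycle of $D_t$ then becomes a coboundary in $D_s$. For each exceptional $x$, the null cocycles in $C_t^k(x,r)$ form a finitely generated group. So one radius $\rho$ works for all of them. ∎

### (e) implies (a) and (b)

The set $V(c)$ is coarsely dense. Otherwise there is a sparse $A$ with $d(a_i,V(c))\to\infty$, and then $\kappa_A=0$. Replacing $X$ by $V(c)$, we may assume that $X$ is locally finite.

By Theorem A, $p$ is a quasi-isomorphism for $\mathcal P/\mathcal B$. For $j>n$ this gives $H_j(C_*^{\mathcal P/\mathcal B})=0$, and hence $HX_j(X)=0$. Together with (e), this says that $p$ is a quasi-isomorphism for $\mathcal P$. By the five lemma it is one for $\mathcal B$.

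Thus $HX^*(X)$ is $\mathbb Z$, concentrated in degree $n$, and a generator pairs to $1$ with $c$. Lemmas 3.1, 3.2 and 5.1(2) give (C1) and (C2) with $Z=\emptyset$. Apply Corollary 4.3.

### (a) implies (e)

Let $p':C^*_{\mathcal P}\to C_{n-*}^{\mathcal P}$ be the given equivalence. Put $c=p'(1)$ and $p=p_c$. Then $HX_*(X)$ is $\mathbb Z$, concentrated in degree $n$ and generated by $[c]$.

Let $A$ be sparse. The map $p'$ is an equivalence for $\mathcal P/A^\perp$. By Lemma 2.1(1), it suffices to show that $\Delta(\lambda)=(p'-p)f_\lambda$ is supported in $A^\perp$ for every $\lambda\in\mathbb Z^A$.

First let $\lambda=1_S$ with $S\subset A$. Then $f_\lambda$ is supported in $(A\setminus S)^\perp$, and $1-f_\lambda$ is supported in $S^\perp$. Since $(p'-p)1=0$, the chain $\Delta(1_S)$ is supported in both families, and so in $A^\perp$.

Now fix $r$ and consider only simplices $\sigma$ meeting $N_r(A)$. By Specker's theorem, $\Delta(\lambda)_\sigma=\sum_jw_{\sigma j}\lambda_j$ for a matrix $W$ with finitely supported rows. We have just shown that $W1_S$ has finite support for every $S$. In particular, the columns of $W$ have finite support.

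If $W$ had infinitely many nonzero entries, Lemma 2.2 would give a set $S=\{j_l\}$ for which $W1_S$ has infinite support. So $W$ has finitely many nonzero entries. Only finitely many simplices of $\Delta(\lambda)$ therefore meet $N_r(A)$, as required.

### Natural endomorphisms

**Lemma 5.2.** *Let $A$ be sparse.*

1. *An endomorphism $\eta$ of $HX^1(S;G)$ that is natural in $G$ and in infinite $S\subset A$ acts on $HX^1(A;G)$ as multiplication by an integer independent of $G$.*
2. *Let $\eta$ be an endomorphism of $HX_0(S;G)$ that is natural in $G$ and in nonempty $S\subset A$. If $\eta$ is bijective when $S$ is a point and $G=\mathbb Z$, then it is bijective on $HX_0(A)$.*

*Proof.* Identify $A$ with $\mathbb N$. In both cases Lemma 2.1 presents the group as a quotient of $G^A$. Let $F$ be free abelian on $e_1,e_2,\dots$, and let $e=(e_j)_j\in F^A$. Write $\eta[e]=[(\sum_jw_{ij}e_j)_i]$. The matrix $W=(w_{ij})$ has finitely supported rows. Naturality under $e_j\mapsto\lambda_j$ gives $\eta[\lambda]=[W\lambda]$ for every $G$ and every $\lambda\in G^A$.

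(1) Taking $\lambda=1_{\{j\}}$ shows that column $j$ is eventually constant, say with value $v_j$. For infinite $S$, the sequence $e1_{A\setminus S}$ restricts to zero on $S$. Naturality in $S$ gives:

$$\sum_{j\notin S}w_{ij}e_j\ \text{ is eventually constant as $i$ runs through $S$.}\tag{6}$$

This constant element of $F$ has coefficients $v_j$, for $j\notin S$. Taking $S$ to be the even and then the odd indices shows that $v$ has finite support. Subtract $v$ from every row of $W$. This does not change $\eta$. The columns now have finite support, and the constant in (6) is zero.

If there were infinitely many nonzero entries off the diagonal, Lemma 2.2 would give a set $S=\{i_l\}$ violating (6). So $\eta[\lambda]=[(w_{ii}\lambda_i)_i]$. Taking $\lambda=1$ shows that $w_{ii}$ is eventually constant.

(2) Naturality for $S=\{j\}$ shows that column $j$ has finite support and sum $\pm1$. For any $S$, naturality shows that $W(e1_S)$ has only finitely many nonzero terms outside $S$. Lemma 2.2, with $S=\{j_l\}$, now shows that $W$ has only finitely many nonzero entries off the diagonal. Hence $w_{jj}=\pm1$ for almost all $j$. Thus $\eta$ is bijective on both ends of the exact sequence $0\to\mathbb Z\to HX_0(A)\to\mathbb Z_A\to0$. ∎

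### (d) implies (e)

Let $\theta:HX^{n-k}(A;G)\to HX_k(X-A;G)$ be the given isomorphisms. First take $A$ to be a point. We get $HX_k(X;G)=0$ for $k\neq n$. If $c$ represents $\theta(1)\in HX_n(X)$, naturality in $G$ shows that $g\mapsto[gc]$ is an isomorphism $G\to HX_n(X;G)$.

Now let $A$ be sparse. By Lemma 2.1, $HX_k(X-A;G)=0$ for $k\ne n-1$. The long exact sequence gives $HX_k(X,X-A;G)=0$ for $k<n$. The cap product with $c$ gives a map of exact sequences

$$\begin{array}{ccccccc}
0\to&G&\to&G_A&\to&HX^1(A;G)&\to0\\
&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\kappa_A}&&\downarrow{\scriptstyle p}&\\
0\to&HX_n(X;G)&\to&HX_n(X,X-A;G)&\to&HX_{n-1}(X-A;G)&\to0.
\end{array}$$

By Lemma 5.2(1), $\theta^{-1}p$ is multiplication by an integer $m$.

Take $G=\mathbb Z/\ell$ with $\ell$ prime. A nonzero $\lambda\in G_A$ is a nonzero constant on some infinite $S\subset A$. The diagram for $S$ shows that $\kappa_S(\lambda|_S)\ne0$, so $\kappa_A(\lambda)\ne0$. Thus $\kappa_A$ is injective, and hence so is the right vertical map. Since $HX^1(A;\mathbb Z/\ell)\ne0$, the prime $\ell$ does not divide $m$.

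Therefore $m=\pm1$. The diagram with $G=\mathbb Z$ now shows that $\kappa_A$ is bijective, which proves (e).

### (c) implies (a) and (b)

Taking $A=X$ gives $HX_n(X)\cong\mathbb Z$. Let $z$ represent a nonzero class. Then $HX_n(V(z))\ne0$, so $HX^0(X-V(z))\ne0$. Since $0$-cocycles are constant, $V(z)$ is coarsely dense. We may therefore assume that $X$ is locally finite.

Taking $A$ to be a point shows that Lemma 5.1 applies. Let $c$ be the cycle it provides. Then $p$ is a quasi-isomorphism for $\mathcal B$. By Lemma 5.1(2) and Corollary 4.3, it suffices to prove (C1) and (C2) with $Z$ a point.

Let $A$ be sparse, and let $\theta:HX^n(X-S;G)\to HX_0(S;G)$ be the given isomorphisms. Lemma 5.2(2), applied to $p\theta^{-1}$, shows that $p:HX^n(X-A)\to HX_0(A)$ is bijective. In all other degrees both sides vanish. So $p$ is a quasi-isomorphism for $\langle A\rangle$, and hence for $\langle A\rangle/\mathcal B$.

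Let $E^*$ be the complex of Section 3 with centres $(a_i)$. Summation gives an isomorphism $E^*\cong C^*_{\langle A\rangle/\mathcal B}$. It is injective because, at each scale, the support of $\phi_i$ is disjoint from the other supports for large $i$. It is surjective because we can split a cochain by assigning each simplex $\sigma$ to a point of $A$ nearest to $\sigma_0$. Under this isomorphism and Lemma 2.1(2), $p$ becomes $\pm\pi$. Consequently, for every sparse $A$,

$$H^k(E^*)=0\quad(k\ne n),\qquad \pi:H^n(E^*)\xrightarrow{\ \cong\ }\mathbb Z_A.\tag{7}$$

Suppose (C2) fails for $s$. Choose a sparse $A$ such that no cocycle of $C_s^n(a_i,i)$ pairs to $1$ with $c$. A class with $\pi=1$ in (7) gives a contradiction for large $i$.

Suppose (C1) fails for $s$ in degree $k\le n$. As in Lemma 3.1, choose radii $r_t$ and a sequence $(t_i)$ taking every value $t\ge s$ infinitely often, and put $\rho_i=r_{t_i}+i$. Choose a sparse $A$ and null cocycles $\phi_i\in C_{t_i}^k(a_i,r_{t_i})$ that are not coboundaries in $C_s^*(a_i,\rho_i)$. Extend each $\phi_i$ by zero to all simplices.

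The system $(\phi_i)$ need not be localized, but $(\delta\phi_i)$ is. Indeed, at scale $s'$ the cochain $\delta\phi_i$ vanishes unless $t_i<s'$, and this leaves only finitely many radii $r_{t_i}$. If $k+1=n$, then also $\langle\delta\phi_i,c\rangle=0$. By (7) there is a localized system $(\chi_i)$ such that $(\delta\phi_i-\delta\chi_i)$ is negligible. If $k=n$, we subtract a cocycle of $E^*$ from $(\chi_i)$ to arrange that $\langle\chi_i,c\rangle=0$ for large $i$.

Fix $t$. The system equal to $\phi_i-\chi_i$ when $t_i=t$, and to zero otherwise, is localized. It is a cocycle of $E^*$, killed by $\pi$ if $k=n$. By (7) it is a coboundary. We can therefore choose an index $i=i(t)$, with $t_i=t$, so large that

- $\phi_i-\chi_i$ is a coboundary in $C_s^*(a_i,\rho_i)$;
- $\delta\chi_i=\delta\phi_i=0$ at scale $t$.

By the second property, the system equal to $\chi_i$ at the indices $i(t)$, and to zero elsewhere, is a cocycle of $E^*$. By (7) it too is a coboundary. So for $i=i(t)$ with $t$ large, $\chi_i$ is a coboundary in $C_s^*(a_i,\rho_i)$. By the first property, so is $\phi_i$. This contradiction proves (C1) and completes the proof of Theorem B. ∎

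## 6. Homogeneous spaces

**Proof of Theorem C.** Necessity is part of Theorem B. For sufficiency, let $c$ generate $HX_n(X)$. By Lemma 3.2 and Corollary 4.3, it is enough to prove (U1) and (U2) with $Z=\emptyset$, possibly after passing to a coarsely dense subspace.

Fix $o\in X$ and put $b=\beta(0)$. For $x\in X$, let $f=f_x$ and $g=g_x$ be the maps given by homogeneity, with $d(fx,o)\le b$. For all $v\in X$,

$$d(v,x)\le2b+\beta\big(d(fv,o)+b\big),\qquad d(v,o)\le2b+\beta\big(d(gv,x)\big).\tag{8}$$

**Step 1.** *For each $t$ there is $r$ such that no homologically nontrivial coarse $n$-cycle of scale $t$ misses a ball of radius $r$.*

Otherwise there are nontrivial cycles $y_i$ of scale $t$ missing balls $B(x_i,i)$. The cycles $y_i'=(f_{x_i})_*y_i$ are nontrivial and have scale $\beta(t)$. By (8), each bounded set is missed by almost all of them. Hence $\lambda\mapsto[\sum\lambda_iy'_i]$ is a homomorphism $\mathbb Z^{\mathbb N}\to HX_n(X)\cong\mathbb Z$. It is nonzero on every basis vector, contradicting Specker's theorem.

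In particular, $V(c)$ is coarsely dense. Replace $X$ by $V(c)$, which is locally finite and still satisfies the hypotheses. Step 1, applied to this space, gives (U2). Indeed, if $m[c]=0$ in $H_n^t(x,r)$, then some cycle $mc-\partial w$ of scale $t$ misses $B(x,r)$.

**Step 2.** *For each $s$ there is $t$ such that, in all degrees $k\le n$:*

1. *for each $r$ there is $\rho$ such that every coarse $k$-cycle of scale $s$ missing $B(o,\rho)$ bounds a chain of scale $t$ missing $B(o,r)$;*
2. *every coarse $k$-cycle of scale $s$ equals $mc+\partial w$, with $m\in\mathbb Z$ and $w$ of scale $t$.*

Here and below, the term $mc$ is absent if $k<n$.

The $k$-chains of a given scale form a countable product of copies of $\mathbb Z$. This is a Polish group, and $\partial$ is continuous. The subgroups of chains missing $B(o,r)$ form a neighbourhood basis of zero.

Let $K$ be the closed subgroup of $k$-cycles of scale $s$. Let $K_t$ be the Polish group of pairs $(m,w)$ such that $w$ has scale $t$ and $mc+\partial w\in K$. By hypothesis, the images of the maps $K_t\to K$ cover $K$. By Baire's theorem one image is nonmeagre, so the corresponding map is open. This gives (1). The quotient of $K$ by an open subgroup is finitely generated, so increasing $t$ gives (2).

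This proves (U1) at the point $o$. To see it, let $z$ be a finite $k$-chain of scale $s$ whose boundary misses $B(o,\rho)$. By (1), $\partial z=\partial y$ for some $y$ of scale $t$ missing $B(o,r)$; take $y=0$ if $k=0$. Applying (2) to the cycle $z-y$ gives

$$z=mc+\partial w+y,\tag{9}$$

where the scales of $w$ and $y$ depend only on $s$.

**Step 3.** *(U1) holds uniformly in $x$.*

Fix $s$ and $r$, and put $r'=2b+\beta(r)$. Let $z$ be a finite $k$-chain of scale $s$, with $k\le n$, whose boundary misses $B(x,\rho)$. If $\rho$ is large enough in terms of $s$ and $r$, then (8) and (9) give

$$f_*z=mc+\partial w+y.$$

Here $y$ misses $B(o,r')$, and the scales of $w$ and $y$ depend only on $s$. By (8), $g_*y$ misses $B(x,r)$. By Step 2(2), $g_*c=m'c+\partial w'$, where the scale of $w'$ is independent of $x$.

Finally, the prism operator $D$ gives $g_*f_*z-z=\partial Dz+D\partial z$. The chain $Dz$ has scale $s+2b$, and $D\partial z$ misses $B(x,r)$ once $\rho\ge r+b$. Hence in $H_k^t(x,r)$ the class $[z]$ is zero if $k<n$ and is $mm'[c]$ if $k=n$, for some $t$ depending only on $s$. This is (U1). ∎

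**Corollary 6.1.** *Let $\Gamma$ be a countable group, and let $\mathbb Z^\Gamma$ be the module of all functions $\Gamma\to\mathbb Z$. Suppose $H_k(\Gamma;\mathbb Z^\Gamma)=0$ for $k<n$ and $H_n(\Gamma;\mathbb Z^\Gamma)\cong\mathbb Z$. Then $\Gamma$, with a proper left-invariant metric, is a coarse PD($n$) space, and $\Gamma$ is of type $FP_\infty$ over $\mathbb Z$.*

*Proof.* The group acts freely on simplices, with finitely many orbits in each dimension and scale. So the coarse chain complex is the bar resolution tensored over $\Gamma$ with $\mathbb Z^\Gamma$, and Theorem C applies.

By Theorem B and Lemmas 3.1, 3.2 and 5.1(2), Proposition 4.2 applies to $\Gamma$ with $Z=\emptyset$. Thus $pq-1=\partial h+h\partial$ with $h$ controlled. Every finite reduced cycle $z$ satisfies

$$z=\partial\big(pq(o*z)-hz\big).$$

The chain in parentheses is finite, and its scale depends only on the degree and scale of $z$. The filtration of the bar resolution by scale is therefore essentially acyclic. Brown's criterion [Br, Theorem 2.2] gives type $FP_\infty$. ∎
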